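\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tube}{Tube}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\def\opp{{\mathrm{opp}}}
\def\id{{\mathrm{id}}}
\def\B{{\mathcal B}}
\def\C{{\mathcal C}}
\def\D{{\mathcal D}}
\def\E{{\mathcal E}}
\def\X{{\mathcal X}}
\def\Y{{\mathcal Y}}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\e{\varepsilon}
\def\si{\sigma}
\def\la{\lambda}
\def\lan{\langle}
\def\ran{\rangle}

\title{Relative Drinfeld commutants and $\alpha$-induction\\
by counting dimensions}
\author{Claude}
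\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kawahigashi's theorem that three relative
Drinfeld commutants attached to $\alpha$-induction are Deligne
products.  One monodromy computation and a symmetric pair of
inequalities give the first equivalence, and the other two follow by
restriction.  The structure theorems on $\alpha$-induction used in the
original proof become corollaries.  The lemma behind the dimension
count also gives his descriptions of a relative commutant by the tube
algebra and by the Longo--Rehren subfactor.
\end{abstract}

\section{Introduction}

The relative Drinfeld commutant $\B'\cap\D$ of a fusion subcategory
$\B\subset\D$ consists of the objects of $\D$ equipped with a
half-braiding against $\B$.  It goes back to Majid \cite{Ma}; see also
\cite{GNN}, \cite{H}.  Extending work of Izumi \cite{I}, Kawahigashi
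\cite{K} described it by a tube algebra and by sectors of the
Longo--Rehren subfactor.  For the categories
$\D^0\subset\D^\pm\subset\D$ which $\al$-induction produces from a
modular tensor category $\C$, he then proved
\begin{gather*}
(\D^+)'\cap\D\simeq\C\boxtimes\D^-,\\
(\D^0)'\cap\D\simeq\D^+\boxtimes\D^-,\qquad
(\D^0)'\cap\D^+\simeq\D^+\boxtimes\D^0 .
\end{gather*}
His proof, the only one we know of, treats the three cases separately.
It uses the extensions $\eta$ and $\eta^\opp$ to the Longo--Rehren
factor, the intertwiner computations of \cite{BEK3}, the structure
theorems \cite[Theorem 5.10]{BEK1} and \cite[Theorem 4.2]{BEK2}, and a
comparison of $6j$-symbols.

In this paper we prove the three equivalences in the same generality
without these tools (Theorem \ref{main}).  Invertibility of the
$S$-matrix embeds $\C\boxtimes\D^-$ in $(\D^+)'\cap\D$, and this
forces $\dim\D^-\le\dim\D^+$.  Reversing the braiding gives the
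opposite inequality, so the embedding is an equivalence.  The second
equivalence comes from restricting the half-braidings, and the third
from restricting the objects.  We also make no use of the Morita
invariance of the center \cite{Sc}, of its modularity \cite{Mu}, or of
the theory of local modules \cite{DMNO}.

The general facts we need are Lemma \ref{count} and Proposition
\ref{dim}.  They are known, and we include proofs.  The method of
embedding a product in a center and comparing dimensions is that of
\cite[Theorem 7.10]{Mu}.  It is applied to relative centers in
\cite{DGNO} and \cite{Sh}, and relatives of our functors appear for
commutative algebras in \cite{SY}.  The half-braidings are those of
\cite{BE3}, \cite{BEK3}, \cite{K}, and \cite{K} also uses dimensions
to see that its lists of simple objects are complete.  Our
contribution is the argument in Proposition \ref{full} and Theorem
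\ref{main}.

In order to cover the other theorems of \cite{K} as well, we prove the
tube algebra and Longo--Rehren descriptions in Theorems \ref{tube} and
\ref{LR}, adapting methods known for $\B=\D$.  Neither is used later,
so the reader may go directly from Proposition \ref{dim} to Section
\ref{alpha}.

\section{Induced half-braidings and the relative tube algebra}
\label{general}

Let $\D$ be a unitary fusion category, realized by endomorphisms of a
type III factor $M$, and let $\B$ be a fusion subcategory.
Subcategories are full and closed under equivalence, and functors are
unitary.  The intertwiners $1_\be\otimes T$ and $T\otimes1_\be$ are
written $\be(T)$ and $T$.  We put $\lan\la,\mu\ran=\dim\Hom(\la,\mu)$
and $\dim\D=\sum_{\la\in\Irr(\D)}d(\la)^2$, where
$\id\in\Irr(\B)\subset\Irr(\D)$ are sets of representatives of the
simple objects.  For simple $\be$, a sum over $T\in\Hom(\be,\rho)$
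runs over a basis of isometries with orthogonal ranges.

We use the calculus of conjugates in \cite{LRo}.  Let
$r_\be\in\Hom(\id,\bar\be\be)$ and $\bar r_\be\in\Hom(\id,\be\bar\be)$
be standard solutions of the conjugate equations, with
$r_\be^*r_\be=\bar r_\be^*\bar r_\be=d(\be)$ and
$r_\id=\bar r_\id=1$.  They define a trace with $\Tr(1_\be)=d(\be)$,
and partial traces
\[
\tr_\be(X)=\si(\bar r_\be^*)X\la(\bar r_\be)\in\Hom(\la,\si),
\qquad X\in\Hom(\la\be,\si\be).
\]
Frobenius reciprocity is isometric for the inner products $\Tr(S^*T)$.
Tensor functors between fusion categories are faithful and preserve
$d$.

\begin{definition}
A half-braiding of $\si\in\D$ against $\B$ is a family of unitaries
$\E(\be)\in\Hom(\si\be,\be\si)$, $\be\in\B$, which is natural and
multiplicative:
\[
T\E(\be)=\E(\be')\si(T)\quad(T\in\Hom(\be,\be')),\qquad
\E(\be\be')=\be(\E(\be'))\E(\be).
\]
The pairs $Y=(\si,\E)$ are the objects of $\B'\cap\D$.  A morphism
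from $Y$ to $Y'=(\si',\E')$ is an $S\in\Hom(\si,\si')$ with
$\E'(\be)S=\be(S)\E(\be)$.  The product $YY'$ is $\si\si'$ with the
half-braiding $\E(\be)\si(\E'(\be))$.
\end{definition}

As usual, this is a semisimple $C^*$-tensor category, in which the
conjugate of $Y$ is $\bar\si$ with the transposes of the
$\E(\bar\be)$.  We write $F(Y)=\si$ for the forgetful functor.

It suffices to give $\E$ as a natural family on a class of objects in
which every simple object occurs as a summand.  Indeed, choose
$T_i\in\Hom(\be,\rho_i)$ with $\rho_i$ in the class and
$\sum_iT_i^*T_i=1$.  Then
\begin{equation}\label{extend}
\E(\be)=\sum_iT_i^*\E(\rho_i)\si(T_i)
\end{equation}
is the unique natural extension, and it inherits unitarity and
multiplicativity.  In particular, our definition agrees with that of
\cite{K}, which is stated on $\Irr(\B)$.

The next lemma is the relative form of the usual induction to the
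center; see \cite{Mu}, \cite{ENO}, and \cite{NY1} for the unitary
normalization.

\begin{lemma}\label{ind}
For $\la\in\D$, the object $\bigoplus_{\be\in\Irr(\B)}\be\la\bar\be$
has a half-braiding against $\B$ such that the resulting object
$I(\la)$ has the following property.  For every $Y=(\si,\E)$, there is
a linear bijection $W\mapsto\hat W$ from $\Hom(\la,\si)$ onto
$\Hom(I(\la),Y)$, where $\hat W$ has the components
\[
\hat W_\be=d(\be)^{1/2}\,\si(\bar r_\be^*)\E(\be)^*\be(W).
\]
\end{lemma}

\begin{proof}
Let $\ga\in\B$ and $\be,\be'\in\Irr(\B)$.  Frobenius reciprocity gives
an antiunitary $T\mapsto T^\sharp$ from $\Hom(\be,\ga\be')$ to
$\Hom(\bar\be\ga,\bar\be')$, determined by
$T^*\ga(\bar r_{\be'})=\be(T^\sharp)\bar r_\be$.  Define the component
of $\E_I(\ga)$ from $\be\la\bar\be\ga$ to $\ga\be'\la\bar\be'$ as
\[
\bigl(d(\be')/d(\be)\bigr)^{1/2}\sum_T T\,\be\la(T^\sharp).
\]
This does not depend on the basis.  For fixed $\be'$, the isometries
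$T$ decompose $\ga\be'$.  For fixed $\be$, the isometries
$(d(\be')/d(\be))^{1/2}T^{\sharp*}$ decompose $\bar\be\ga$.  Hence
$\E_I(\ga)$ is unitary.  Naturality follows from
$(fT)^\sharp=T^\sharp\bar\be(f^*)$ for $f\in\Hom(\ga,\ga')$, on
expanding $fT$ in a basis.  Multiplicativity follows from
$(\ga(T')T)^\sharp=T'^\sharp T^\sharp$, because the products
$\ga(T')T$ form a basis of $\Hom(\be,\ga\ga'\be'')$.

By multiplicativity and naturality of $\E$, the restriction of
$\E(\ga)^*\ga(\hat W)\E_I(\ga)$ to the summand $\be$ is
\[
\sum_{\be',T}\frac{d(\be')}{d(\be)^{1/2}}\,
\si\bigl(\ga(\bar r_{\be'}^*)T\be(T^\sharp)\bigr)\E(\be)^*\be(W).
\]
Here $\ga(\bar r_{\be'}^*)T=\bar r_\be^*\be(T^{\sharp*})$ and
$\sum_{\be',T}d(\be')T^{\sharp*}T^\sharp=d(\be)$, so the sum is
$\hat W_\be$.  Thus $\hat W$ is a morphism, and $\hat W_\id=W$.

It remains to see that a morphism $S\colon I(\la)\to Y$ with $S_\id=0$
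vanishes.  Take $\ga=\bar\be$ in $\ga(S)\E_I(\ga)=\E(\ga)S$ and
restrict to the summand $\id$.  This gives $\bar\be(S_\be)r_\be=0$, so
$S_\be=0$.
\end{proof}

A tensor functor $G\colon\X\to\Y$ of fusion categories is
\emph{dominant} if every simple object of $\Y$ is contained in some
$G(x)$.  We put
\[
k(G)=\sum_{x\in\Irr(\X)}d(x)\lan G(x),\id\ran .
\]
Part (2) of the following lemma is a form of
\cite[Proposition 8.8]{ENO}.

\begin{lemma}\label{count}
(1) If $k(G)=1$, then $G$ is fully faithful.

(2) If $G$ is dominant, then $\dim\X=k(G)\dim\Y$.
\end{lemma}

\begin{proof}
(1) The term $x=\id$ already contributes $1$, so
$\lan G(x),\id\ran=\lan x,\id\ran$ for all $x$.  Hence
$\lan G(x),G(y)\ran=\lan G(x\bar y),\id\ran=\lan x,y\ran$.

(2) The element $\omega_\X=\sum_x d(x)[x]$ of the fusion algebra
satisfies $[x]\omega_\X=d(x)\omega_\X$.  Left multiplication by
$\sum_x[G(x)]$ on the fusion algebra of $\Y$ has strictly positive
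entries, and $G(\omega_\X)$ and $\omega_\Y$ are positive eigenvectors
of it.  They are proportional by the Perron--Frobenius theorem.  The
coefficient of $[\id]$ shows that $G(\omega_\X)=k(G)\omega_\Y$, and we
apply $d$.
\end{proof}

For the next proposition, compare \cite[Section 3.6]{DGNO} and
\cite[Section 2.2]{GNN}.

\begin{proposition}\label{dim}
The category $\B'\cap\D$ is a fusion category of dimension
$\dim\B\dim\D$.  For a fusion subcategory $\B_0\subset\B$, the
restriction functor $\B'\cap\D\to\B_0'\cap\D$ is dominant.
\end{proposition}

\begin{proof}
By Lemma \ref{ind}, every simple object is contained in one of the
finitely many $I(\la)$ with $\la\in\Irr(\D)$, so $\B'\cap\D$ is a
fusion category.  For $\ga\in\B_0$, we have $\Hom(\be,\ga\be')=0$ if
exactly one of $\be,\be'$ lies in $\B_0$.  Hence the restriction of
$I(\la)$ contains the object induced from $\la$ for $\B_0$, which
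proves dominance.  Taking $\B_0$ trivial, we see that $F$ is dominant.
Finally,
\[
k(F)=\sum_Yd(Y)\lan Y,I(\id)\ran=d(I(\id))=\dim\B,
\]
and Lemma \ref{count} (2) gives the dimension.
\end{proof}

We turn to the tube algebra of \cite{K}, whose operations are those of
\cite[Section 3]{I}.

\begin{definition}
Let $\Tube(\B,\D)=\bigoplus\Hom(\la\be,\be\mu)$, the sum being over
$\la,\mu\in\Irr(\D)$ and $\be\in\Irr(\B)$.  For
$X\in\Hom(\la\be,\be\mu)$ and $X'\in\Hom(\mu'\be',\be'\nu)$, its
product and involution are
\begin{align*}
X\bullet X'&=\delta_{\mu,\mu'}\sum_{\ga\in\Irr(\B)}\
\sum_{T\in\Hom(\ga,\be\be')}T^*\be(X')X\la(T),\\
X^\star&=\bar\be\bigl(\la(\bar r_\be^*)X^*\bigr)r_\be .
\end{align*}
\end{definition}

For each $Y=(\si,\E)\in\Irr(\B'\cap\D)$, choose isometries
$W_a\in\Hom(\la_a,\si)$ with $\la_a\in\Irr(\D)$ and
$\sum_aW_aW_a^*=1$.  Define elements of $\Tube(\B,\D)$ by
\[
e^Y_{ab}=c_{ab}\sum_{\be\in\Irr(\B)}d(\be)\,\be(W_b^*)\E(\be)W_a,
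\qquad
c_{ab}=\frac{d(\si)}{\dim\B\,\sqrt{d(\la_a)d(\la_b)}} .
\]
The following is \cite[Theorem 2.6]{K}.  For $\B=\D$, the
representations used in the proof are familiar; see \cite{NY2}.

\begin{theorem}\label{tube}
The $*$-algebra $\Tube(\B,\D)$ is a direct sum of full matrix
algebras, one for each $Y\in\Irr(\B'\cap\D)$, with matrix units
$e^Y_{ab}$.  In particular, its minimal central projections are
exactly the elements $\sum_ae^Y_{aa}$.
\end{theorem}

\begin{proof}
Let $X\in\Hom(\la\be,\be\mu)$ act on
$\bigoplus_{\nu\in\Irr(\D)}\Hom(\nu,\si)$ by
\[
\pi_Y(X)W=\tr_\be\bigl(\E(\be)^*\be(W)X\bigr),\qquad W\in\Hom(\mu,\si),
\]
and by zero on the other summands.  When the labels match,
multiplicativity of $\E$ gives
\[
\pi_Y(X)\pi_Y(X')W
=\tr_{\be\be'}\bigl(\E(\be\be')^*\be\be'(W)\be(X')X\bigr).
\]
Insert $\sum_{\ga,T}TT^*=1$ before $\be(X')$, move $T$ to the left by
naturality, and use cyclicity of the partial trace.  The result is
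$\pi_Y(X\bullet X')W$, so $\pi_Y$ is multiplicative.

The Frobenius map $X\mapsto\tilde X=d(\be)^{-1/2}X\la(\bar r_\be)$
identifies $\Tube(\B,\D)$ with $\bigoplus_{\la,\mu}\Hom(\la,FI(\mu))$.
Write $V_b\in\Hom(I(\la_b),Y)$ for the image of $W_b$ under Lemma
\ref{ind}.  The definitions then read
\[
\pi_Y(X)W=\hat W\tilde X,\qquad \tilde e^{\,Y}_{ab}=c_{ab}V_b^*W_a .
\]
If $\la_b=\la_{b'}=\mu$, then
$\Tr(V_{b'}V_b^*)=\sum_\be d(\be)^2\Tr(W_{b'}W_b^*)$.  Since $Y$ is
simple, this gives
\[
V_{b'}V_b^*=\delta_{b,b'}\,d(\mu)\dim\B/d(\si),
\]
and the corresponding products for two different $Y$ vanish.  By Lemma
\ref{ind}, as $Y$ varies, the $V_b^*$ with $\la_b=\mu$ are therefore
multiples of isometries decomposing $I(\mu)$.  Hence the $e^Y_{ab}$
form a basis of $\Tube(\B,\D)$.  The same formulas show that
$e^Y_{ab}$ sends $d(\la_b)^{-1/2}W_b$ to $d(\la_a)^{-1/2}W_a$, and
that it kills all other basis vectors in $\bigoplus_Y\pi_Y$.  So
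$\bigoplus_Y\pi_Y$ is an algebra isomorphism which takes the
$e^Y_{ab}$ to matrix units.

Finally, naturality for $r_\be$ gives
$\E(\bar\be)\si(r_\be)=\bar\be(\E(\be)^*)r_\be$, that is,
$\E(\bar\be)=\bar\be(\si(\bar r_\be^*)\E(\be)^*)r_\be$.  Hence
$(e^Y_{ab})^\star=e^Y_{ba}$.
\end{proof}

\section{Half-braidings and the Longo--Rehren subfactor}

Let $\B\subset\D$ be as above.  Put $P=M\otimes M^\opp$ and let
$j\colon M\to M^\opp$ be the canonical antilinear $*$-isomorphism.
The Longo--Rehren inclusion $\kappa\colon P\hookrightarrow R$ of $\B$
has $d(\kappa)^2=\dim\B$.  After a rescaling of generators, it has the
following presentation \cite{LR}, \cite{I}.  Each element of $R$ is
uniquely $\sum_{\be\in\Irr(\B)}p_\be v_\be$ with $p_\be\in P$, where
$v_\id=1$,
\[
v_\be p=(\be\otimes\be^\opp)(p)v_\be,\qquad
v_\be v_{\be'}=\sum_{\ga}\sum_{T\in\Hom(\ga,\be\be')}
(T\otimes j(T))v_\ga,
\]
and $v_\be^*$ is a scalar multiple of
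$(r_\be\otimes j(r_\be))^*v_{\bar\be}$.

The $\eta$-extension of $Y=(\si,\E)$, due to \cite{I} and \cite{BEK3},
is
\[
\eta(Y)(pv_\be)=(\si\otimes\id)(p)\,(\E(\be)^*\otimes1)\,v_\be .
\]
It respects the first relation because $\E(\be)$ is an intertwiner.
It respects the other two because
$\E(\be)^*\be(\E(\be')^*)T=\si(T)\E(\ga)^*$ and
$r_\be^*\bar\be(\E(\be))=\si(r_\be^*)\E(\bar\be)^*$.  Thus $\eta(Y)$
is an endomorphism of $R$.  The formula also gives
$\eta(YY')=\eta(Y)\eta(Y')$ and
$\eta(Y)\kappa=\kappa(\si\otimes\id)$, whence $d(\eta(Y))=d(\si)$.
Together with Proposition \ref{dim}, the following is
\cite[Theorem 3.2]{K}.

\begin{theorem}\label{LR}
The assignments $Y\mapsto\eta(Y)$ and $S\mapsto S\otimes1$ give a
tensor equivalence from $\B'\cap\D$ onto the category of direct sums
of subsectors of the $\kappa(\la\otimes\id)\bar\kappa$, where
$\la\in\Irr(\D)$.
\end{theorem}

\begin{proof}
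If $\sum p_\be v_\be$ intertwines $\kappa(\si\otimes\id)$ with
$\kappa(\si'\otimes\id)$, then
$p_\be\in\Hom(\be\si\otimes\be^\opp,\si'\otimes\id)$, which is zero
for $\be\ne\id$.  So these intertwiners are the $S\otimes1$ with
$S\in\Hom(\si,\si')$.  Such an operator intertwines $\eta(Y)(v_\be)$
with $\eta(Y')(v_\be)$ exactly when $S\E(\be)^*=\E'(\be)^*\be(S)$.
Hence $\eta$ is a fully faithful tensor functor.  Moreover,
\[
\lan\eta(Y),\kappa(\la\otimes\id)\bar\kappa\ran
=\lan\kappa(\si\otimes\id),\kappa(\la\otimes\id)\ran
=\lan\si,\la\ran=\lan Y,I(\la)\ran .
\]
Thus $\kappa(\la\otimes\id)\bar\kappa$ contains $\eta(I(\la))$.  Both
have dimension $d(\la)\dim\B$, so they are equivalent.  Every simple
$Y$ lies in some $I(\la)$, and the theorem follows.
\end{proof}

\section{The three commutants given by $\al$-induction}
\label{alpha}

From now on, $\C\subset\End(N)$ is a unitary modular tensor category
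on a type III factor $N$.  Its braiding is $\e^+$, and
$\e^-(\la,\mu)=\e^+(\mu,\la)^*$.  Modularity means that the matrix
\[
S_{\la\nu}=\Tr\bigl(\e^+(\nu,\la)\e^+(\la,\nu)\bigr),
\qquad\la,\nu\in\Irr(\C),
\]
is invertible.  The matrix for $\e^-$ is its complex conjugate, and so
is invertible too.

Let $\iota\colon N\hookrightarrow M$ be a subfactor with
$\theta=\bar\iota\iota\in\C$.  Its $Q$-system need not be local.  The
canonical isometry $v\in\Hom(\id,\iota\bar\iota)$ satisfies
$vn=\theta(n)v$ for $n\in N$, and each element of $M$ is uniquely of
the form $nv$.  The $\al$-induced endomorphisms of $M$ \cite{LR},
\cite{BEK1} are given by
\[
\al^\pm_\la(n)=\la(n),\qquad
\al^\pm_\la(v)=\e^\pm(\la,\theta)^*v .
\]
These formulas show that $\al^\pm_{\la\mu}=\al^\pm_\la\al^\pm_\mu$ and
$\Hom(\la,\mu)\subset\Hom(\al^\pm_\la,\al^\pm_\mu)$, so $\al^\pm$ are
tensor functors.  Let $\D^\pm$ be the category generated by the
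$\al^\pm_\la$, let $\D$ be generated by $\D^+$ and $\D^-$, and let
$\D^0$ be the intersection of $\D^+$ and $\D^-$.  A \emph{word} is a
product $\rho$ of $\al$-induced endomorphisms of either sign.  It
satisfies $\rho\iota=\iota\nu$ with $\nu=\rho|_N\in\C$, and every
simple object of $\D$ is contained in a word.

\begin{lemma}\label{bound}
We have $\dim\D\le\dim\C$.
\end{lemma}

\begin{proof}
Let $a$ run over the irreducible sectors contained in the $\iota\nu$
with $\nu\in\C$.  For $\be\in\Irr(\D)$ and $\la\in\Irr(\C)$, both
$\be\iota$ and $\iota\la$ are sums of such sectors, and
$\bar\iota a\in\C$.  Frobenius reciprocity gives
\begin{align*}
d(\iota)\dim\D&=\sum_{a,\be}d(a)d(\be)\lan\be,a\bar\iota\ran
\le d(\iota)\sum_ad(a)^2\\
&=\sum_{a,\la}d(a)d(\la)\lan\la,\bar\iota a\ran=d(\iota)\dim\C.
\qedhere
\end{align*}
\end{proof}

The half-braidings in the next lemma come from
\cite[Lemma 3.1]{BEK3}, and the relative braiding $\E_r$ comes from
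\cite[Proposition 3.12]{BE3}.

\begin{lemma}\label{braid}
(1) Each $\al^\pm_\la$ has a half-braiding $\E^\pm_\la$ against $\D$
with $\E^\pm_\la(\rho)=\e^\pm(\la,\rho|_N)$ for every word $\rho$.

(2) There are unitaries $\E_r(\tau,\tau')\in\Hom(\tau\tau',\tau'\tau)$
for $\tau\in\D^+$ and $\tau'\in\D^-$, natural and multiplicative in
each variable, with $\E_r(\al^+_\la,\tau')=\E^+_\la(\tau')$.
\end{lemma}

\begin{proof}
(1) We omit the sign.  If $t=nv\in\Hom(\iota\nu,\iota\nu')$, then
$n\in\Hom(\theta\nu,\nu')$, so
\begin{equation}\label{nat}
\e(\la,\nu')\al_\la(t)=n\,\e(\la,\theta\nu)\e(\la,\theta)^*v
=n\,\theta(\e(\la,\nu))v=t\,\e(\la,\nu).
\end{equation}
Let $\rho$ be a word and $\nu=\rho|_N$.  For
$t=\rho(v)\in\Hom(\iota\nu,\iota\nu\theta)$, equation \eqref{nat}
becomes $\e(\la,\nu)\al_\la\rho(v)=\rho\al_\la(v)\e(\la,\nu)$.  The
same relation holds on $N$, so
$\e(\la,\nu)\in\Hom(\al_\la\rho,\rho\al_\la)$.  This family is
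multiplicative in $\rho$, and it is natural by \eqref{nat}.  We extend
it by \eqref{extend}.

(2) We have
$\e^+(\la,\mu)=\E^+_\la(\al^-_\mu)=\E^-_\mu(\al^+_\la)^*$.  By (1),
this family is natural and multiplicative both in $\al^-_\mu$ and in
$\al^+_\la$.  We extend it to subobjects in both variables as in
\eqref{extend}.
\end{proof}

We obtain three tensor functors, each leaving intertwiners unchanged:
\begin{align*}
A&\colon\C\to\D'\cap\D, & A(\la)&=(\al^+_\la,\E^+_\la),\\
J_+&\colon\D^+\to(\D^-)'\cap\D, & J_+(\tau)&=(\tau,\E_r(\tau,\cdot)),\\
J_-&\colon\D^-\to(\D^+)'\cap\D, &
J_-(\tau')&=(\tau',\E_r(\cdot,\tau')^*).
\end{align*}
For $A$ this is checked on words, where it is the naturality and
multiplicativity of $\e^+$ in its first variable.  For $J_\pm$ it is
Lemma \ref{braid} (2).  Restricting the half-braidings, we define
\begin{align*}
G&\colon\C\boxtimes\D^-\to(\D^+)'\cap\D, &
G(\la\boxtimes\tau')&=A(\la)J_-(\tau'),\\
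H&\colon\D^+\boxtimes\D^-\to(\D^0)'\cap\D, &
H(\tau\boxtimes\tau')&=J_+(\tau)J_-(\tau').
\end{align*}

These are tensor functors as well.  In either case, write $(\si,\E)$
for the first factor and $(\tau',\E')$ for the second.  The unitary
$\E(\tau')$ is a morphism from their product to the product in the
other order exactly when
\[
\E(\be\tau')\si(\E'(\be))=\E'(\be)\E(\tau'\be).
\]
This is naturality of $\E$ for the intertwiner $\E'(\be)$.  It holds
for $G$ because $\E$ is defined on all of $\D$.  It holds for $H$
because $\E$ is defined on $\D^-$ and $\be\in\D^0\subset\D^-$.  These
unitaries are natural and multiplicative in both factors, so
exchanging the two middle terms of a fourfold product gives the tensor
structures of $G$ and $H$.

Modularity enters only through the following proposition.

\begin{proposition}\label{full}
The functor $G$ is fully faithful.
\end{proposition}

\begin{proof}
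Let $\la\in\Irr(\C)$ and $\tau\in\Irr(\D^-)$, and suppose that
$G(\la\boxtimes\bar\tau)$ contains the unit.  Then there is a morphism
$t\ne0$ from $A(\la)$ to $J_-(\tau)$ in $(\D^+)'\cap\D$.  For
$\nu\in\Irr(\C)$, the morphism condition at $\al^+_\nu$ and the
naturality of $\E^+_\nu$ give, in turn,
\[
t=\E^+_\nu(\tau)\,\al^+_\nu(t)\,\e^+(\la,\nu)
=t\,\e^+(\nu,\la)\e^+(\la,\nu).
\]
Multiply by $\tau(\bar r_\nu^*)$ on the left and by $\la(\bar r_\nu)$
on the right.  Since $\tau(\bar r_\nu^*)t=t\la(\bar r_\nu^*)$ and
$\la$ is simple, we get $d(\nu)t=d(\la)^{-1}S_{\la\nu}t$.  So the row
$\la$ of $S$ is proportional to the row $\id$, and hence $\la=\id$.
Now $t\in\Hom(\id,\tau)$ forces $\tau=\id$.  Thus $k(G)=1$, and Lemma
\ref{count} (1) applies.
\end{proof}

We can now prove the main theorem of \cite[Section 4]{K}.

\begin{theorem}\label{main}
There are equivalences of unitary fusion categories

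(1) $(\D^+)'\cap\D\simeq\C\boxtimes\D^-$, given by $G$;

(2) $(\D^0)'\cap\D\simeq\D^+\boxtimes\D^-$, given by $H$;

(3) $(\D^0)'\cap\D^+\simeq\D^+\boxtimes\D^0$, given by a restriction
of $H$.
\end{theorem}

\begin{proof}
(1) Propositions \ref{full} and \ref{dim} and Lemma \ref{bound} give
\begin{equation}\label{squeeze}
\dim\C\dim\D^-\le\dim\bigl((\D^+)'\cap\D\bigr)
=\dim\D\dim\D^+\le\dim\C\dim\D^+ .
\end{equation}
Reversing the braiding of $\C$ exchanges $\D^+$ and $\D^-$, so we also
have $\dim\D^+\le\dim\D^-$.  Hence equality holds throughout
\eqref{squeeze}, and the fully faithful functor $G$ misses no simple
object.

(2) Restricting the half-braiding of $G(\la\boxtimes\tau')$ to $\D^0$
gives $H(\al^+_\la\boxtimes\tau')$.  By (1) and Proposition \ref{dim},
the functor $H$ is therefore dominant.  So is its composite $FH$ with
the forgetful functor to $\D$, and
\[
k(FH)=\sum_{\tau\in\Irr(\D^+)}\ \sum_{\tau'\in\Irr(\D^-)}
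d(\tau)d(\tau')\lan\bar\tau,\tau'\ran=\dim\D^0 .
\]
Lemma \ref{count} (2) for $FH$ gives
\begin{equation}\label{index}
\dim\D^+\dim\D^-=\dim\D^0\dim\D=\dim\bigl((\D^0)'\cap\D\bigr).
\end{equation}
The same lemma for $H$ now gives $k(H)=1$.  Thus $H$ is fully faithful
and dominant, and so it is an equivalence.

(3) The category $(\D^0)'\cap\D^+$ is the full subcategory of
$(\D^0)'\cap\D$ on the objects $Y$ with $F(Y)\in\D^+$.  Let
$\tau\in\Irr(\D^+)$ and $\tau'\in\Irr(\D^-)$.  Since $\tau'$ is
contained in $\bar\tau\tau\tau'$, we have $\tau\tau'\in\D^+$ exactly
when $\tau'\in\D^0$.  So (3) follows from (2).
\end{proof}

The proof also recovers the earlier results on $\al$-induction quoted
in \cite{K}; compare \cite[Theorem 5.10]{BEK1},
\cite[Theorem 4.2]{BEK2} and \cite[Corollary 4.8]{BEK3}.

\begin{corollary}
(1) The category $\D$ contains $\iota\la\bar\iota$ for all $\la\in\C$.

(2) We have $(\dim\D^\pm)^2=\dim\C\dim\D^0$, and the braiding $\E_r$
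on $\D^0$ is non-degenerate.

(3) The center $(\D^+)'\cap\D^+$ is braided equivalent to
$\C\boxtimes(\D^0)^\opp$, where $\opp$ reverses the braiding.
\end{corollary}

\begin{proof}
Equality in \eqref{squeeze} forces equality in Lemma \ref{bound}.  So
each $a\bar\iota$ in the proof of that lemma lies in $\D$, which is
(1).  The formula in (2) then follows from \eqref{index}.  If
$\tau\in\Irr(\D^0)$ has trivial monodromy with $\D^0$, then
$H(\tau\boxtimes\id)=H(\id\boxtimes\tau)$, so $\tau=\id$.

For (3), the argument for Theorem \ref{main} (3) shows that $G$
restricts to an equivalence from $\C\boxtimes\D^0$ onto
$(\D^+)'\cap\D^+$.  By the definitions of $A$ and $J_-$, the two
factors carry the braidings $\e^+$ and the reverse of $\E_r$, and
their mutual monodromy is trivial.
\end{proof}

We end with the example treated in \cite{K}, the conformal embedding
$SU(2)_{10}\subset SO(5)_1$.  There $\C$, $\D^\pm$ and $\D^0$ have
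ranks $11$, $6$ and $3$.  The commutants in Theorem \ref{main} thus
have ranks $66$, $36$ and $18$.  By Theorem \ref{tube}, these are also
the numbers of simple summands of $\Tube(\D^+,\D)$, $\Tube(\D^0,\D)$
and $\Tube(\D^0,\D^+)$.

\end{document}
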